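\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trreg}{\operatorname{Tr}_{\operatorname{reg}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the asymptotics of analytic torsion]
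{A short proof of the asymptotics of analytic torsion for congruence quotients of $\SL(n,\R)/\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Berland's power-saving asymptotic for the analytic torsion of principal congruence quotients of $\SL(n,\R)/\SO(n)$, with explicit values for the required spectral gap and for the power of the logarithm. The saving comes from an elementary count of integer matrices, and the singularity of the heat trace at time zero is controlled by interpolation in the level. The proof needs no estimates for the spectral side of the trace formula, for weighted orbital integrals, or for Arthur's global coefficients.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent The analytic torsion of Ray and Singer (\cite{RS}) is a weighted product of determinants of Laplacians. On a compact arithmetic manifold it detects torsion in homology, which makes its growth along coverings a question of number-theoretic interest. This paper concerns that growth for the principal congruence subgroups of $\SL(n,\Z)$.

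\subsection*{The compact case}

Let $X_i$ be finite coverings of a compact locally symmetric space with universal cover $\tilde X$, and suppose that their injectivity radii tend to infinity. For a strongly acyclic coefficient system $\tau$, Bergeron and Venkatesh (\cite{BV}, Theorem 4.5) proved that $\log T_{X_i}(\tau)/\vol(X_i)$ converges to $t^{(2)}_{\tilde X}(\tau)$, the $L^2$-torsion per unit volume. They write the heat kernel as a sum over the lattice. The identity gives the limit, and the other terms are shown to be negligible.

\subsection*{The non-compact case}

From now on let $n\geq2$, $G=\SL(n,\R)$, $K=\SO(n)$ and $\tilde X=G/K$. For $N\geq3$ put $X(N)=\Gamma(N)\backslash\tilde X$, where $\Gamma(N)$ is the principal congruence subgroup of level $N$ in $\Gamma=\SL(n,\Z)$. The heat operator on $X(N)$ is not of trace class. Matz and M\"uller defined $T_{X(N)}(\tau)$ by using the geometric side of Arthur's trace formula in place of the trace (\cite{MM1}), and proved the analogue of the theorem of Bergeron and Venkatesh (\cite{MM2}). Berland (\cite{Be1}) then obtained a power saving in $N$. He later extended his argument, under additional hypotheses, to other reductive groups (\cite{Be2}).

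These proofs share one scheme. The spectral side, with bounds for logarithmic derivatives of intertwining operators, is used to discard large times and to cut off the support of the heat kernel. The remaining unipotent term is expanded in weighted orbital integrals. The real integrals, the $p$-adic integrals and the global coefficients are then estimated separately.

\subsection*{Results}

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. We define the metric on $\tilde X$ and the Casimir element $\Omega$ by the form $\tr(XY)$. Following (\cite{Be1}, Definition 3.1), a finite-dimensional representation $(\tau,V_\tau)$ of $G$ is \emph{$\lambda$-strongly acyclic} if $\tau(\Omega)-\pi(\Omega)\geq\lambda$ whenever $\pi$ is irreducible unitary and $\Hom_K(\Lambda^p\mathfrak p\otimes V_\tau^*,\pi)\neq0$ for some $p$. Write $\log T^{(2)}_{X(N)}(\tau)=t^{(2)}_{\tilde X}(\tau)\vol(X(N))$.

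\begin{thm}\label{main}
Let $\tau$ be a $\lambda$-strongly acyclic representation of $\SL(n,\R)$ with $\lambda>n^4$. Then, as $N\to\infty$,
\[
\log T_{X(N)}(\tau)=\log T^{(2)}_{X(N)}(\tau)+O\big(\vol(X(N))\,N^{-(n-1)}(\log N)^{n-1}\big).
\]
\end{thm}

\begin{rmk}
This is Theorem 1.1 of \cite{Be1}, where $\lambda=\lambda(n)$ and the power of $\log N$ are left unspecified. With another normalization of the invariant form, our proof is the same and $n^4$ is multiplied by a constant. For $n\geq3$ there are infinitely many such $\tau$ (\cite{Be1}, Proposition 3.2), a fact which plays no part in the proof.
\end{rmk}

\noindent Let $\Theta_N(t)$ be the regularized heat trace per unit volume, minus the contribution of the identity. We must bound the finite part of its Mellin transform. There are three steps.
\begin{enumerate}
\item Up to a negligible error, $\Theta_N(t)$ is the integral, against a bounded weight, of a sum over the elements $1+NA\neq1$ of $\Gamma(N)$. Counting all integer matrices $A$ in a box gives the saving $N^{-(n-1)}$. This settles the range $t\geq1/2$.
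\item For $t\leq1$ and a fixed ratio $\sqrt t/N$, the same sum is nearly a polynomial in $1/N$ of bounded degree. It is therefore determined by finitely many fixed levels. It follows that all the $\Theta_N$ are close to a single finite-dimensional space of functions of $t$.
\item On this space the finite part is a linear functional. It is thus bounded in terms of the values on $[1/2,1]$, where the first step applies.
\end{enumerate}

Apart from standard facts on Siegel sets and heat kernels, we quote only the two theorems on which the definition of $T_{X(N)}(\tau)$ rests. One is the existence of a small-time expansion at a fixed level (Theorem \ref{MM}). Its proof in \cite{MM1} uses weighted orbital integrals, but we need no information on its coefficients and no uniformity in the level. The other is the convergence theorem of Finis and Lapid for the geometric side (Theorem \ref{FL}), including its crude error term, which loses a power of $N$. No result of \cite{MM2}, \cite{Be1} or \cite{Be2} is used.

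Several of the ideas are borrowed. Recovering the geometric side from integrals truncated at logarithmic height goes back to Arthur (\cite{Ar}). Finis, Lapid and M\"uller (\cite{FLM}, Section 3) built on this to save a power of the level for test functions with fixed compact support, and their estimate is the closest precedent for step (1); see also \cite{FL2} and \cite{FM}. Lemma \ref{decay} uses the weighted energy method of Gaffney and Davies (\cite{Ga}, \cite{Da}). The rescaling in Lemma \ref{rescale} is the one applied to orbital integrals in \cite{MM1}. We have not seen steps (2) and (3) elsewhere.

\subsection*{Organization of the paper}

Section \ref{prelim} contains the definitions. Section \ref{heat} proves two estimates for the heat kernel, and Section \ref{trace} turns the trace formula into a lattice sum and bounds it. Steps (1) and (2) are completed in Section \ref{time}, and step (3) in Section \ref{proof}.

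\section{Preliminaries}\label{prelim}

\noindent Both sides of the asymptotic are additive in $\tau$, so we take $\tau$ irreducible. Put $d=\dim\tilde X$, and fix a degree $0\leq p\leq d$ and a number $B$ with
\[
B>n^2,\qquad \kappa:=\lambda-B^2>0 .
\]
Implied constants may depend on $n$, $\tau$, $\lambda$ and $B$, and on a differential operator where one appears. They do not depend on the level unless it is said to be fixed. Haar measure on $G$ is normalized by the Riemannian measure on $\tilde X$ and $\vol(K)=1$.

We write $\|\cdot\|$ for the operator norm on $M_n(\R)$, and $r(g)$ for the distance from $K$ to $gK$. If $g$ has singular values $e^{s_1},\dots,e^{s_n}$, then $r(g)^2=\sum s_i^2$, and the Haar density in polar coordinates is $\ll\prod_{i<j}e^{|s_i-s_j|}\leq e^{n^2r(g)}$. Hence
\begin{equation}\label{dist}
\|g\|\leq e^{r(g)},\qquad 1+\|g-1\|\leq3e^{r(g)},\qquad e^{-Br}\in L^1(G).
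\end{equation}

\subsection*{The heat kernel}

Let $\tilde\Delta$ be the Laplacian on $p$-forms on $\tilde X$ with values in the flat bundle defined by $\tau$, with its usual admissible metric. It acts on $(L^2(G)\otimes W)^K$, where $W=\Lambda^p\mathfrak p^*\otimes V_\tau$. By Kuga's lemma it equals $\tau(\Omega)$ minus the action of $\Omega$ on $L^2(G)$. Decomposing $L^2(G)$ into irreducible unitary representations, we obtain
\begin{equation}\label{gap}
\tilde\Delta\geq\lambda .
\end{equation}
Moreover $\tilde\Delta=\nabla^*\nabla+E$, where $E$ is a real scalar on each $K$-isotypic part of $W$. So the results quoted below, which are stated for Bochner Laplacians, apply to $\tilde\Delta$.

The operator $e^{-t\tilde\Delta}$ has kernel $H_t(g^{-1}g')$, where $H_t:G\to\End(W)$ is smooth, $H_t(g^{-1})=H_t(g)^*$ and $H_{s+t}=H_s*H_t$. We put $h_t=\tr H_t$ and \emph{extend $h_t$ by zero to $M_n(\R)$}.

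We use two standard short-time estimates. If $D$ is a left-invariant differential operator of order $l$ and $t_0>0$, there are $C,c>0$ such that
\begin{equation}\label{gauss}
|DH_t(g)|\leq C\,t^{-(\dim G+l)/2}e^{-c\,r(g)^2/t}\qquad(0<t\leq t_0,\ g\in G),
\end{equation}
see (\cite{Mu}, Proposition 2.1). Also, the heat parametrix (\cite{MM1}, Section 11) provides a polynomial $P(t,g)$ in $t$, with coefficients in $C^\infty(G)$, such that
\begin{equation}\label{param}
h_t(g)=t^{-d/2}e^{-r(g)^2/4t}P(t,g)+O(t^{B/2})\qquad(0<t\leq1),
\end{equation}
uniformly on compact subsets of $G$.

\subsection*{Analytic torsion}

Let $K(N)\subset\SL(n,\hat\Z)$ be the principal congruence subgroup, and let $\chi_N=1_{K(N)}/\vol(K(N))$, where $\SL(n,\hat\Z)$ has volume $1$. Let $J^T$ be the geometric side of Arthur's trace formula for $\SL(n)$, with truncation parameter $T$ in the space of real diagonal matrices of trace zero. All we need to know about $J^T$ is contained in Theorems \ref{MM} and \ref{FL}. The regularized heat trace on $X(N)$ is
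\[
\Trreg\big(e^{-t\Delta_p(\tau)}\big)=J^0(h_t\otimes\chi_N).
\]

\begin{thm}[\cite{MM1}, Theorem 1.1]\label{MM}
For each fixed $N\geq3$, the regularized heat trace has an asymptotic expansion as $t\to0$ in the functions $t^{k/2}(\log t)^i$, with integers $k\geq-d$ and $0\leq i\leq n-1$.
\end{thm}

\noindent For $\operatorname{Re}s>d/2$ put
\[
\zeta_p(s)=\frac1{\Gamma(s)}\int_0^\infty\Trreg\big(e^{-t\Delta_p(\tau)}\big)t^{s-1}dt,\qquad
\zeta^{(2)}_p(s)=\frac1{\Gamma(s)}\int_0^\infty h_t(1)t^{s-1}dt .
\]
Convergence at infinity will follow from Lemma \ref{decay} and Proposition \ref{large}. By Theorem \ref{MM} and \eqref{param}, both functions continue meromorphically, and the second is holomorphic at $0$. With $\FP$ denoting the constant term of the Laurent series, the definitions are
\begin{equation}\label{torsion}
\begin{aligned}
\log T_{X(N)}(\tau)&=\frac12\sum_{p=0}^d(-1)^pp\,\FP_{s=0}\frac{\zeta_p(s)}s,\\
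t^{(2)}_{\tilde X}(\tau)&=\frac12\sum_{p=0}^d(-1)^pp\,\FP_{s=0}\frac{\zeta^{(2)}_p(s)}s .
\end{aligned}
\end{equation}
The function we study and the size of our error terms are, respectively,
\[
\Theta_N(t)=\frac{J^0(h_t\otimes\chi_N)}{\vol(X(N))}-h_t(1),\qquad
\eta(\eps)=\Big(\eps\log\frac1\eps\Big)^{n-1}\quad(0<\eps\leq1/3).
\]

\section{Two bounds on the heat kernel}\label{heat}

\subsection*{Exponential decay}

The size of $\lambda$ matters only in the following lemma.

\begin{lem}\label{decay}
For every left-invariant differential operator $D$,
\[
|Dh_t(g)|\ll e^{-\kappa t}e^{-Br(g)}\qquad(t\geq1/2,\ g\in G).
\]
\end{lem}

\begin{proof}
For $w\in W$, the section $g\mapsto H_t(g)^*w$ solves the heat equation. Let $\psi_t$ be its product with $e^{Br}$. The function $r$ is Lipschitz on $\tilde X$ and $|dr|=1$ almost everywhere. So \eqref{gap} gives
\begin{align*}
\frac12\frac{d}{dt}\|\psi_t\|_{L^2}^2
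&=-\operatorname{Re}\big\langle\nabla(e^{-Br}\psi_t),\nabla(e^{Br}\psi_t)\big\rangle-\langle E\psi_t,\psi_t\rangle\\
&=-\|\nabla\psi_t\|_{L^2}^2-\langle E\psi_t,\psi_t\rangle+B^2\|\psi_t\|_{L^2}^2
\leq-\kappa\|\psi_t\|_{L^2}^2 .
\end{align*}
The differentiation and the integration by parts are justified by \eqref{gauss}. Thus $\|e^{Br}H_t\|_{L^2}\ll e^{-\kappa t}$ for $t\geq1/4$. Now $DH_t=H_{t-1/4}*DH_{1/4}$, and $r(g)\leq r(x)+r(x^{-1}g)$ for all $x\in G$. By Cauchy--Schwarz and \eqref{gauss}, for $t\geq1/2$,
\[
e^{Br(g)}|DH_t(g)|\leq\|e^{Br}H_{t-1/4}\|_{L^2}\,\|e^{Br}DH_{1/4}\|_{L^2}\ll e^{-\kappa t}.\qedhere
\]
\end{proof}

\subsection*{Rescaling}

For small $t$ we expand the heat kernel at the scale $\sigma=\sqrt t$.

\begin{lem}\label{rescale}
There are Borel functions $\phi_1,\dots,\phi_d$ on $M_n(\R)$, with $|\phi_j(Y)|\ll e^{-c\|Y\|^2}$ for some $c>0$, such that
\[
h_{\sigma^2}(1+\sigma Y)=\sum_{j=1}^d\sigma^{-j}\phi_j(Y)+O\big((1+\|Y\|)^{-B}\big)
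\]
whenever $0<\sigma\leq1$, $Y\neq0$, and either $Y$ is nilpotent or $\|\sigma Y\|\geq3$.
\end{lem}

\begin{proof}
Suppose first that $Y$ is nilpotent and $\|\sigma Y\|\leq3$. Write $Y=RZ$ with $R=\|Y\|$. The function $r(g)^2=\frac14\tr\big((\log gg^{\top})^2\big)$ extends smoothly to $\GL(n,\R)$ and vanishes to second order at $1$. Hence $q(s,Z)=r(1+sZ)^2/s^2$ is smooth across $s=0$, with $q(0,Z)=\frac14\tr\big((Z+Z^\top)^2\big)$. A non-zero nilpotent $Z$ is not skew-symmetric, and $1+sZ$ is not orthogonal for $s\neq0$. So $q$ has a positive lower bound on the compact set where $0\leq s\leq3$ and $Z$ is nilpotent of norm $1$. Put
\[
\Phi_Y(\sigma)=\exp\big(-\tfrac14R^2q(\sigma R,Z)\big)\,P(\sigma^2,1+\sigma RZ).
\]
For $0\leq\sigma\leq\min(1,3/R)$ and $0\leq k\leq d$, the chain rule gives
\[
|\Phi_Y^{(k)}(\sigma)|\ll(1+R)^{3k}e^{-2cR^2}\ll e^{-cR^2}
\]
with some $c>0$. By \eqref{param} we have $h_{\sigma^2}(1+\sigma Y)=\sigma^{-d}\Phi_Y(\sigma)+O(\sigma^B)$, and here $\sigma\leq4/(1+R)$. Taylor's formula for $\Phi_Y$, with remainder of order $d$, now proves the claim with
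\[
\phi_j(Y)=\Phi_Y^{(d-j)}(0)/(d-j)! .
\]
This defines $\phi_j$ on the non-zero nilpotent matrices. We put $\phi_j=0$ elsewhere.

Suppose next that $\|\sigma Y\|\geq3$. We show that every term is $O((1+\|Y\|)^{-B})$. For $\sigma^{-j}\phi_j(Y)$ this follows from $\sigma^{-1}\leq\|Y\|$. For the left-hand side we may assume that $g=1+\sigma Y$ lies in $G$. Then $\|g\|\geq2$, so $r(g)\geq\log2$ and $2r(g)^2/\sigma^2\geq r(g)^2+(\log2)^2/\sigma^2$. By \eqref{gauss} and \eqref{dist},
\[
|h_{\sigma^2}(g)|\ll\sigma^Be^{-Br(g)}\ll\sigma^B(1+\|\sigma Y\|)^{-B}\leq(1+\|Y\|)^{-B}.\qedhere
\]
\end{proof}

\section{The trace formula as a lattice sum}\label{trace}

\subsection*{Truncation}

Fix a Siegel set $\mathfrak S$ with $\Gamma\mathfrak S=G$. It consists of the elements $x=uak$, where $u$ is upper triangular unipotent with bounded entries, $k\in K$, and $a=\diag(a_1,\dots,a_n)$ is positive with $a_i/a_{i+1}>c_0$ for a fixed $c_0>0$. The coordinates
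\[
y_i=\log(a_1\cdots a_i)=\frac1n\sum_{j\leq i<l}\log\frac{a_j}{a_l}\qquad(1\leq i<n)
\]
are bounded below on $\mathfrak S$. Haar measure is a multiple of $\delta(a)^{-1}du\,dy\,dk$, where
\[
\delta(a)=\prod_{i<j}a_i/a_j=e^{2(y_1+\dots+y_{n-1})}.
\]
Let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. For $L\geq1$, let $\mathfrak S_L$ be the part of $\mathfrak S$ where $y_i<L\,i(n-i)/2$ for all $i$, and let $F_L$ be its image in $\Gamma\backslash G$. Integrating over the $y_i$ gives
\begin{equation}\label{volumes}
\int_{\mathfrak S_L}\delta(a)\,dx\ll L^{n-1},\qquad\mu(F_L)=1+O(e^{-L}).
\end{equation}
Put $\rho=\frac12\diag(n-1,n-3,\dots,1-n)$, so that $\alpha(\rho)=1$ for all simple roots $\alpha$. For large $L$, the set $F_L$ is the quotient by $\SL(n,\hat\Z)$ of Arthur's truncated domain $\SL(n,\Q)\backslash\SL(n,\A)_{\leq T}$ at $T=L\rho$; see (\cite{FL}, Section 2.1).

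\begin{thm}[\cite{FL}, Section 1 and Theorems 5.1, 7.1]\label{FL}
There are integers $b,L_0\geq1$, depending only on $n$, with the following property. Let $f$ be a smooth function on $G$ which is integrable together with all its left-invariant derivatives. Then $J^T(f\otimes\chi_N)$ is a polynomial in $T$ of degree at most $n-1$. If $\min_\alpha\alpha(T)\geq L_0$, it differs from
\[
\int_{\SL(n,\Q)\backslash\SL(n,\A)_{\leq T}}\ \sum_{\gamma\in\SL(n,\Q)}(f\otimes\chi_N)(x^{-1}\gamma x)\,dx
\]
by $O\big(N^b(1+\|T\|)^be^{-\min_\alpha\alpha(T)}\sum_D\|Df\|_{L^1(G)}\big)$. Here $\alpha$ runs over the simple roots, and $D$ over a fixed basis of the left-invariant differential operators of order at most $b$.
\end{thm}

\noindent Put $S(t)=|h_t(1)|+\sum_D\|Dh_t\|_{L^1(G)}$ and $M=\dim G+b$. By \eqref{dist}, \eqref{gauss} and Lemma \ref{decay},
\begin{equation}\label{sobolev}
S(t)\ll t^{-M/2}\quad(t\leq1),\qquad S(t)\ll e^{-\kappa t}\quad(t\geq1/2).
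\end{equation}
We enlarge $L_0$ so that the description of $F_L$ above holds for $L\geq L_0$. By strong approximation, and because $K(N)$ is normal of index $[\Gamma:\Gamma(N)]$ in $\SL(n,\hat\Z)$, Theorem \ref{FL} gives, for $L\geq L_0$,
\begin{equation}\label{classical}
\frac{J^{L\rho}(h_t\otimes\chi_N)}{\vol(X(N))}=\int_{F_L}\sum_{\gamma\in\Gamma(N)}h_t(x^{-1}\gamma x)\,d\mu(x)+O\big(N^be^{-L/2}S(t)\big).
\end{equation}

We extrapolate this formula to $L=0$. For $0<\eps\leq1/3$, set
\[
L=\big(L_0+2(b+M+n)\big)\log\frac1\eps,
\]
and for a function $\phi$ on $M_n(\R)$ define
\begin{equation}\label{functional}
I_\eps(\phi)=\sum_{k=1}^n(-1)^{k-1}\binom nk\int_{F_{kL}}\ \sum_{0\neq A\in M_n(\Z)}\phi\Big(\frac{x^{-1}Ax}\eps\Big)\,d\mu(x).
\end{equation}
The linear functional $I_\eps$ involves neither the level nor the time.

\begin{lem}\label{extrapolate}
For $3\leq N\leq1/\eps$ and $t>0$,
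\[
\Theta_N(t)=I_\eps\big(Y\mapsto h_t(1+N\eps Y)\big)+O\big(\eps^{M+n}S(t)\big).
\]
\end{lem}

\begin{proof}
A polynomial $Q$ of degree less than $n$ has vanishing $n$-th difference, so that $Q(0)=\sum_{k=1}^n(-1)^{k-1}\binom nkQ(kL)$. Apply this to the left-hand side of \eqref{classical}, and note that $N^be^{-L/2}\leq\eps^{M+n}$. By \eqref{volumes}, the element $\gamma=1$ contributes $h_t(1)(1+O(e^{-L}))$. The other elements of $\Gamma(N)$ are the matrices $1+NA$ of determinant one with $0\neq A\in M_n(\Z)$. We may drop the condition on the determinant because $h_t$ vanishes outside $G$.
\end{proof}

\subsection*{Counting integer matrices}

The next lemma is the source of the power saving.

\begin{lem}\label{count}
Let $\phi$ be a Borel function with $|\phi(Y)|\leq(1+\|Y\|)^{-B}$ at all points $Y=x^{-1}Ax/\eps$, where $x\in G$ and $0\neq A\in M_n(\Z)$. Then \eqref{functional} converges absolutely and $|I_\eps(\phi)|\ll\eta(\eps)$.
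\end{lem}

\begin{proof}
For $x=uak\in\mathfrak S$ and $R>0$, let $\nu(R)$ be the number of non-zero $A\in M_n(\Z)$ with $\|x^{-1}Ax\|\leq R$. We claim that
\begin{equation}\label{box}
\nu(R)\ll\delta(a)\big(R^{n-1}+R^{n^2}\big).
\end{equation}
Put $\beta_{ij}=a_j/a_i$, so that $\beta_{ij}\ll1$ for $i\leq j$. Then $a^{-1}x=(a^{-1}ua)k$ lies in a fixed compact subset of $G$. So every matrix counted satisfies $\|a^{-1}Aa\|\ll R$, that is, $|A_{ij}|\ll R/\beta_{ij}$. Counting entry by entry,
\[
\nu(R)\ll\prod_{i,j}\Big(1+\frac R{\beta_{ij}}\Big)\ll(1+R)^{n(n+1)/2}\,\delta(a)\prod_{i<j}(R+\beta_{ij}).
\]
This proves \eqref{box} for $R\geq1$. Suppose that $R\leq1$ and $\nu(R)\neq0$. Some entry $A_{ij}$ is then a non-zero integer, so $\beta_{1n}=\beta_{1i}\beta_{ij}\beta_{jn}\ll\beta_{ij}\ll R$. Hence $R+\beta_{1n}\ll R$, and for each of the $n-2$ indices $1<j<n$,
\[
(R+\beta_{1j})(R+\beta_{jn})=R(R+\beta_{1j}+\beta_{jn})+\beta_{1n}\ll R .
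\]
The other factors $R+\beta_{ij}$ are bounded, and \eqref{box} follows.

Since $B>n^2$, dyadic summation gives
\[
\sum_{A\neq0}\Big(1+\frac{\|x^{-1}Ax\|}\eps\Big)^{-B}\ll\sum_{l\geq0}2^{-lB}\nu(2^l\eps)\ll\delta(a)\,\eps^{n-1}.
\]
Integrating over $\mathfrak S_{nL}$ and using \eqref{volumes}, we get $|I_\eps(\phi)|\ll(\eps L)^{n-1}\ll\eta(\eps)$.
\end{proof}

\section{Time behaviour, uniformly in the level}\label{time}

\subsection*{Large $t$}

Here it is enough to estimate the lattice sum term by term.

\begin{prop}\label{large}
For $N\geq3$ and $t\geq1/2$ we have $|\Theta_N(t)|\ll e^{-\kappa t}\eta(1/N)$.
\end{prop}

\begin{proof}
By Lemma \ref{decay} and \eqref{dist}, we have $|h_t(1+Y)|\ll e^{-\kappa t}(1+\|Y\|)^{-B}$ for all $Y\in M_n(\R)$. Apply Lemmas \ref{extrapolate} and \ref{count} with $\eps=1/N$, and use \eqref{sobolev}.
\end{proof}

\subsection*{Small $t$}

We now vary the level $m$ and the time $t$ together, keeping $\eps=\sqrt t/m$ fixed.

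\begin{lem}\label{level}
There are functions $c_1,\dots,c_d$ on $(0,1/3]$ such that
\begin{equation}\label{polynomial}
\Theta_m(m^2\eps^2)=\sum_{j=1}^dc_j(\eps)\,m^{-j}+O(\eta(\eps)),
\end{equation}
uniformly in $\eps$ and in the integers $m$ with $3\leq m\leq1/\eps$.
\end{lem}

\begin{proof}
Put $\sigma=m\eps$, so that $\eps\leq\sigma\leq1$. Lemma \ref{extrapolate} and \eqref{sobolev} give
\[
\Theta_m(\sigma^2)=I_\eps\big(Y\mapsto h_{\sigma^2}(1+\sigma Y)\big)+O(\eps^n).
\]
Consider a point $Y=x^{-1}Ax/\eps$ with $0\neq A\in M_n(\Z)$. If $A$ is not nilpotent, its powers are non-zero integer matrices, so its spectral radius is at least $1$. In that case $\|\sigma Y\|=m\|x^{-1}Ax\|\geq3$. Thus Lemma \ref{rescale} applies at every such point. By Lemma \ref{count}, its error term contributes $O(\eta(\eps))$, and \eqref{polynomial} holds with $c_j(\eps)=\eps^{-j}I_\eps(\phi_j)$.
\end{proof}

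\noindent Let $\mathcal V$ be the span of the functions $t^{k/2}(\log t)^i$ on $(0,\infty)$, with integers $-d\leq k\leq n-1$ and $0\leq i\leq n-1$. It is finite-dimensional and stable under dilations of $t$.

\begin{prop}\label{small}
For every sufficiently large $N$ there is $v_N\in\mathcal V$ such that
\[
|\Theta_N(t)-v_N(t)|\ll t^{1/4}\eta(1/N)\qquad(0<t\leq1).
\]
\end{prop}

\begin{proof}
Apply \eqref{polynomial} at the $d$ fixed levels $m=3,\dots,d+2$. The Vandermonde matrix $(m^{-j})_{m,j}$ is invertible. Hence, up to $O(\eta(\eps))$, each $c_j(\eps)$ is a fixed linear combination of the $d$ numbers $\Theta_m(m^2\eps^2)$. By Theorem \ref{MM} and \eqref{param}, each of these $\Theta_m$ differs from an element of $\mathcal V$ by $O(t^{(n-1)/2})$ as $t\to0$. So there are $f_1,\dots,f_d\in\mathcal V$ and $\eps_0>0$ such that
\[
c_j(\eps)=f_j(\eps^2)+O(\eta(\eps))\qquad(0<\eps\leq\eps_0).
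\]
For $N\geq1/\eps_0$ and $0<t\leq1$, apply \eqref{polynomial} once more, now with $m=N$ and $\eps=\sqrt t/N$:
\[
\Theta_N(t)=\sum_{j=1}^dN^{-j}f_j(t/N^2)+O\big(\eta(\sqrt t/N)\big).
\]
The sum defines an element $v_N$ of $\mathcal V$. Finally, since $\log N\geq1$,
\[
\eta(\sqrt t/N)\leq\Big(\sqrt t\,\Big(1+\frac12\log\frac1t\Big)\Big)^{n-1}\eta(1/N)\ll t^{1/4}\eta(1/N).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{proof}

\noindent By \eqref{torsion}, it suffices to show, in each degree $p$, that
\begin{equation}\label{goal}
\FP_{s=0}\ \frac1{\Gamma(s+1)}\int_0^\infty\Theta_N(t)\,t^{s-1}dt=O(\eta(1/N)).
\end{equation}
Using meromorphic continuation, define a linear functional on $\mathcal V$ by
\[
\ell(v)=\FP_{s=0}\ \frac1{\Gamma(s+1)}\int_0^1v(t)\,t^{s-1}dt .
\]
By Propositions \ref{small} and \ref{large}, the Mellin transforms of $\Theta_N-v_N$ over $(0,1]$ and of $\Theta_N$ over $[1,\infty)$ are holomorphic for $\operatorname{Re}s>-1/4$. So the left-hand side of \eqref{goal} equals
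\[
\ell(v_N)+\int_0^1\big(\Theta_N(t)-v_N(t)\big)\frac{dt}t+\int_1^\infty\Theta_N(t)\frac{dt}t,
\]
and the same propositions bound both integrals by $O(\eta(1/N))$.

The elements of $\mathcal V$ are real analytic, so $\sup_{[1/2,1]}|v|$ is a norm on $\mathcal V$. As $\mathcal V$ is finite-dimensional, $\ell$ is bounded for this norm. Both propositions apply on $[1/2,1]$, and therefore
\[
|\ell(v_N)|\ll\sup_{[1/2,1]}|v_N|\leq\sup_{[1/2,1]}|\Theta_N|+\sup_{[1/2,1]}|\Theta_N-v_N|\ll\eta(1/N).
\]
This proves \eqref{goal}. Since $\eta(1/N)=N^{-(n-1)}(\log N)^{n-1}$, Theorem \ref{main} follows.\qed

\begin{thebibliography}{FLM15}

\bibitem[Art85]{Ar} J. Arthur, \emph{A measure on the unipotent variety}, Canad. J. Math. \textbf{37} (1985), 1237--1274.

\bibitem[BV13]{BV} N. Bergeron and A. Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu \textbf{12} (2013), 391--447.

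\bibitem[Ber25]{Be1} T. Berland, \emph{Asymptotics of analytic torsion for congruence quotients of $\SL(n,\R)/\SO(n)$}, arXiv:2507.10339.

\bibitem[Ber26]{Be2} T. Berland, \emph{Asymptotic behaviour of analytic torsion and cohomological torsion for $\Q$-rank $1$ arithmetic groups}, arXiv:2604.22711.

\bibitem[Dav92]{Da} E. B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem[FL16]{FL} T. Finis and E. Lapid, \emph{On the continuity of the geometric side of the trace formula}, Acta Math. Vietnam. \textbf{41} (2016), 425--455; arXiv:1512.08753.

\bibitem[FL18]{FL2} T. Finis and E. Lapid, \emph{An approximation principle for congruence subgroups II: application to the limit multiplicity problem}, Math. Z. \textbf{289} (2018); arXiv:1504.04795.

\bibitem[FLM15]{FLM} T. Finis, E. Lapid and W. M\"uller, \emph{Limit multiplicities for principal congruence subgroups of $\GL(n)$ and $\SL(n)$}, J. Inst. Math. Jussieu \textbf{14} (2015), 589--638.

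\bibitem[FM21]{FM} T. Finis and J. Matz, \emph{On the asymptotics of Hecke operators for reductive groups}, Math. Ann. \textbf{380} (2021); arXiv:1905.09078.

\bibitem[Gaf59]{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem[MM17]{MM1} J. Matz and W. M\"uller, \emph{Analytic torsion of arithmetic quotients of the symmetric space $\SL(n,\R)/\SO(n)$}, Geom. Funct. Anal. \textbf{27} (2017), 1378--1449; arXiv:1607.04676.

\bibitem[MM20]{MM2} J. Matz and W. M\"uller, \emph{Approximation of $L^2$-analytic torsion for arithmetic quotients of the symmetric space $\SL(n,\R)/\SO(n)$}, J. Inst. Math. Jussieu \textbf{19} (2020), 307--350.

\bibitem[M\"ul07]{Mu} W. M\"uller, \emph{Weyl's law for the cuspidal spectrum of $\SL_n$}, Ann. of Math. (2) \textbf{165} (2007), 275--333; arXiv:math/0311335.

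\bibitem[RS71]{RS} D. B. Ray and I. M. Singer, \emph{$R$-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

\end{thebibliography}

\end{document}
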